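\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\law}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Uniform Approximation by a Few Homogeneous Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate a sum of independent random variables by a shifted sum of $k$ blocks, each consisting of independent copies of one of the original summands. For Bernoulli variables with arbitrary real weights, this is an approximation by $k$ scaled binomials. With no assumption on the summands or on their number, the error in the Kolmogorov metric is at most $Ck^{-1}\log^3k$, and no order better than $k^{-1}$ is possible. If the summands are discrete, with atoms of probability bounded below, the worst-case error is $k^{-(1/2+o(1))\log_2k}$. In particular, up to a power of $\log(1/\eps)$, exactly $2^{\sqrt{2\log_2(1/\eps)}}$ binomials are needed to approximate every weighted sum of fair coins within $\eps$. We also give an application to summarizing and estimating weighted counts.
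\end{abstract}

\section{Introduction}

A sum of many independent terms with different distributions is awkward to store, tabulate or fit. A sum of identically distributed terms is described by one distribution and one integer. It is therefore useful to know how much is lost when a heterogeneous sum is replaced by a few homogeneous ones, and how quickly the loss decreases as more of them are allowed.

To describe what is known we fix some notation. Let $X_1,\dots,X_m$ be independent real random variables with laws $F_1,\dots,F_m$, and let $W=\sum_iX_i$. We write $\dtv$ for the total variation metric, and
\[
\dk(X,Y)=\sup_x|\IP(X\le x)-\IP(Y\le x)|,\qquad
Q(X,\lambda)=\sup_x\IP(x\le X\le x+\lambda)
\]
for the Kolmogorov metric and the concentration function. The metrics are applied to random variables and to their laws alike. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $\log$ is to base $2$.

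For Bernoulli summands the question is well understood. \citet{Ehm} used a single binomial, and \citet{Roos} added signed corrections of all orders. \citet{PRCS} fitted three moments with a shifted binomial $Y$ and obtained
\begin{equation}\label{old}
\dtv(W,Y)=O(m^{-1})
\end{equation}
when the success probabilities stay away from $0$ and $1$. Following the moment matching theorem of \citet{DP}, it was shown by \citet{DKSa} that $O(\log(1/\eps))$ binomials give error $\eps$. \citet{DKSb} extended this to Poisson multinomial laws, with a bound depending on the dimension.

These results use a lattice that is given in advance. Once the Bernoulli variables carry real weights, there may be no lattice, or there may be approximate lattices of several ranks at several scales. Edgeworth expansions then cannot improve on the Berry--Esseen bound in general, although better rates hold for typical weights; see \citet{KS}. \citet{CE} treat weighted sums that are already divided into groups of equal weight, and \citet{DLS} treat integer summands whose common support has fixed size. In another direction, the uniform limit theorems of \citet{Kol} and \citet{Arak} need no arithmetic assumptions. They require, however, summands that are identically distributed or close to degenerate, and they approximate by infinitely divisible laws with unrestricted L\'evy measure.

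Here we prove a uniform theorem in which the approximating law is built from $k$ of the summands. For completely arbitrary summands the best error is $k^{-1}$, up to logarithms. When no summand has a rare value, the error decreases faster than any power of $k$, and we find the exact constant in its exponent. To our knowledge neither rate was known, even for weighted Bernoulli variables. At the end we return to the problem that motivated \eqref{old}, that of reporting a large collection of individual risks through a short summary.

Several of our tools are borrowed. Exchanging two subsets found by the pigeonhole principle is the partial colouring idea of \citet{Beck}; it was used by \citet{ES} to shorten integer combinations. The first upper bound uses Arak's inverse theorem for concentration functions. The second adds together level sets of a characteristic function, as in \citet{Halasz}, and uses dissociated points, as in \citet{Arak} and \citet{TV}. Counting moment vectors to obtain lower bounds appears in \citet{DKSb}.

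Section 2 states the results, Section 3 proves the upper bounds, and Section 4 proves the lower bounds. Section 5 contains the application.

\section{Main results}

We call $Y$ a \emph{$k$-block version} of $W$ if
\begin{equation}\label{block}
Y\sim F_1^{*n_1}*\dots*F_m^{*n_m}*\delta_s,
\end{equation}
where $s\in\IR$ and the $n_i$ are nonnegative integers, at most $k$ of which are nonzero. A \emph{weighted Bernoulli sum} is a sum with $X_i=a_i\xi_i$, where $a_i\in\IR$ and $\xi_i\sim\Be(p_i)$. Its $k$-block versions have laws in the class $\mathcal B_k$ of all laws of
\begin{equation}\label{Bk}
s+b_1Y_1+\dots+b_kY_k,\qquad Y_j\sim\Bi(n_j,r_j)\text{ independent},
\end{equation}
with arbitrary $s,b_j,n_j,r_j$. The shifted binomial laws lie in $\mathcal B_1$. Throughout, $L=\log k$.

\begin{theorem}\label{general}
Let $X_1,\dots,X_m$ be any independent real random variables and let $k\ge2$. Then $W$ has a $k$-block version $Y$ with
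\[
\dk(W,Y)\le C\,\frac{L^3}{k}.
\]
\end{theorem}

\begin{theorem}\label{discrete}
Suppose in addition that each $X_i$ is discrete, and that each of its atoms has probability at least $\tau\in(0,1/2]$. For $k\ge4$, $W$ has a $k$-block version $Y$ with
\begin{equation}\label{upper}
\dk(W,Y)\le\Bigl(\frac{L^C}{\tau k}\Bigr)^{L/2}.
\end{equation}
If $m\le k^L$ and $0$ is an atom of every $X_i$, we can take $s=0$ and $\sum_in_i\le m$ in \eqref{block}.
\end{theorem}

Both bounds are sharp up to powers of $L$ in the places shown. This remains so when all the parameters in \eqref{Bk} may be chosen freely.

\begin{theorem}\label{lower}
\emph{(i)} For every $k$ there is a weighted Bernoulli sum $W$, with all $p_i=1/(k+1)$, whose Kolmogorov distance from $\mathcal B_k$ is at least $1/(2e(k+1))$.

\emph{(ii)} For all sufficiently large $k$ and all $\tau\in[1/k,1/2]$, there is a weighted Bernoulli sum $W$, with all $p_i\in[\tau,1/2]$, whose Kolmogorov distance from $\mathcal B_k$ is at least
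\begin{equation}\label{low}
\Bigl(\frac{L^{-C}}{\tau k}\Bigr)^{L/2}.
\end{equation}
\end{theorem}

Let $k(\eps,\tau)$ be the least $k$ such that every weighted Bernoulli sum with all $p_i\in[\tau,1-\tau]$ is within Kolmogorov distance $\eps$ of $\mathcal B_k$. Solving the bounds above for $k$ gives the following.

\begin{corollary}
As $\eps\to0$, we have $c\eps^{-1}\le k(\eps,0)\le C\eps^{-1}\log^3(1/\eps)$. For fixed $\tau\in(0,1/2]$,
\[
\log k(\eps,\tau)=\sqrt{2\log(1/\eps)}+O\bigl(\log\log(1/\eps)\bigr).
\]
\end{corollary}

Thus a weighted sum of $m$ fair coins can be approximated within $m^{-A}$, for any fixed $A$, by $m^{o(1)}$ binomials, whatever the weights. The theorems also locate a transition. The worst-case error is about $1/k$ while $k<1/\tau$, and it is smaller than any power of $1/k$ once $k$ exceeds $1/\tau$ by a suitable power of $L$.

The Kolmogorov metric cannot be replaced by total variation here. For $m$ fair coins with rationally independent weights, the support of a law in $\mathcal B_k$ contains at most $2^k$ of the $2^m$ atoms of $W$, so the total variation distance is at least $1-2^{k-m}$.

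\section{Proof of the main results}

Both upper bounds come from repeating one step. Let $Z_1,\dots,Z_m$ be independent and write $Z_U=\sum_{i\in U}Z_i$. Choose a set $I$ of indices, and let $R$ be the sum of the $Z_i$ with $i\notin I$. For $U,U'\subset I$ put $\nu_i=1+1_{\{i\in U'\}}-1_{\{i\in U\}}$. Convolution with $\law(Z_{I\setminus U})$ does not increase $\dk$, so
\begin{equation}\label{exchange}
\dk\Bigl(\sum_iZ_i,\ \law(Z_1)^{*\nu_1}*\dots*\law(Z_m)^{*\nu_m}*\delta_s\Bigr)
\le\dk(R+Z_U,\,R+Z_{U'}+s).
\end{equation}
The terms in $U\setminus U'$ disappear and those in $U'\setminus U$ are doubled. It is therefore enough to show that the laws of $R+Z_U$ fall into fewer than $2^{|I|}$ classes of small diameter.

We first quote Arak's theorem. It is Theorem 3.1 in Chapter II of \citet{AZ}, and also the case $d=1$, $\tau_1=\delta_1$ of Theorem 9 in \citet{GEZ}.

\begin{lemma}\label{arak}
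Let $Z_1,\dots,Z_m$ be independent, let $\lambda\ge0$, and suppose that $Q(\sum_iZ_i,\lambda)\ge\gamma>0$. Then there are $r\le C\log(2/\gamma)$ and real numbers $u_1,\dots,u_r$ and $x_1,\dots,x_m$ such that, with $\Pi=\{\sum_jc_ju_j:c_j\in\{-1,0,1\}\}$,
\[
\sum_i\IP\bigl(\operatorname{dist}(Z_i-x_i,\Pi)>\lambda\bigr)\le C\log^3(2/\gamma).
\]
\end{lemma}

\begin{lemma}\label{halving}
For any independent $Z_1,\dots,Z_m$ with $m\ge2$, there are $s\in\IR$ and $\nu_i\in\{0,1,2\}$, at least $m/30$ of them zero, for which the left-hand side of \eqref{exchange} is at most $Cm^{-1}\log^3m$.
\end{lemma}

\begin{proof}
Put $\eps=C_1m^{-1}\log^3m$, with $C_1\ge1$ to be chosen. We may assume $\eps<1$. For a random variable $X$, let $\lambda(X)$ be the least $\lambda\ge0$ with $Q(X,\lambda)\ge\eps$; it exists because $Q(X,\cdot)$ is right-continuous. Split the indices into two sets of size at least $m/3$. Choose $I$ to be one of them, in such a way that $\lambda:=\lambda(Z_I)\le\lambda(R)$. Then either $\lambda=0$, or
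\begin{equation}\label{QR}
Q(R,\lambda)\le2Q(R,\lambda/2)\le2\eps.
\end{equation}

Apply Lemma \ref{arak} to $(Z_i)_{i\in I}$ with $\gamma=\eps\ge1/m$. Since a shift is allowed, we may assume that all $x_i=0$. Let $q_i$ be the probability of the event $\{\operatorname{dist}(Z_i,\Pi)>\lambda\}$, and let $B_i$ be the law of $Z_i$ given this event (arbitrary if $q_i=0$). Let $O_i$ equal $Z_i$ on the event and $0$ otherwise. For every $U\subset I$, the variable $O_U=\sum_{i\in U}O_i$ satisfies the inequality of measures
\[
\law(O_U)\le\mathop{\ast}_{i\in I}(\delta_0+q_iB_i).
\]
The right-hand side does not depend on $U$ and has mass at most $\exp(\sum q_i)$. Moreover, $Z_U-O_U$ always lies within $\lambda$ of the set
\[
\Gamma=\Bigl\{c_0\lambda+\sum_{j=1}^rc_ju_j:\ c_j\in\IZ,\ |c_j|\le m\Bigr\}.
\]
Round it to a nearest point of $\Gamma$ and add $O_U$; call the result $Z_U^*$. Put $P_U=\law(R+Z_U^*)$. Since $|Z_U-Z_U^*|\le\lambda$, \eqref{QR} gives
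\begin{equation}\label{round}
\dk(R+Z_U,P_U)\le2\eps.
\end{equation}
Also $\law(Z_U^*)\le\sum_{g\in\Gamma}\law(O_U+g)$. Hence there is a single probability measure $G$ such that $P_U\le MG$ for all $U$, where
\[
M=(2m+1)^{r+1}\exp\Bigl(\sum q_i\Bigr)\le2^{C\log^3m}.
\]

The quantiles of $G$ at the multiples of $\eps/M$ divide the line into at most $3M/\eps$ cells. Each cell is either a single point or an open interval of $G$-mass at most $\eps/M$. For each positive integer $j\le1/\eps$, record the first cell at which the cumulative mass of $P_U$ reaches $j\eps$. If $P_U$ and $P_{U'}$ have the same record, their cumulative masses differ by less than $\eps$ after every cell. Both give mass at most $\eps$ to each open cell, so $\dk(P_U,P_{U'})\le2\eps$. The number of records is at most
\[
(3M/\eps)^{1/\eps}\le2^{Cm/C_1}\le2^{|I|/4}
\]
for a suitable absolute constant $C_1$.

Some record is therefore shared by at least $2^{3|I|/4}$ sets. A Hamming ball of radius $|I|/5$ contains at most $2^{0.73|I|}$ sets, so two of them satisfy $|U\triangle U'|>|I|/5$. Label them so that $|U\setminus U'|\ge|I|/10\ge m/30$. By \eqref{round}, $\dk(R+Z_U,R+Z_{U'})\le6\eps$, and \eqref{exchange} completes the proof.
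\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
While more than $k$ blocks remain, apply Lemma \ref{halving} with the current blocks as the $Z_i$. Each step multiplies the number of blocks by at most $29/30$. The total error is thus at most $C\sum_jm_j^{-1}\log^3m_j$, where $m_j>k$ and $m_{j+1}\le29m_j/30$. This sum is at most $Ck^{-1}\log^3k$.
\end{proof}

The following heuristic explains the rate in Theorem \ref{discrete}. At a given scale, most of the $m$ summands behave as if they lay in a lattice of some rank $d$. The atoms at that scale then have size about $(\tau m)^{-d/2}$. Matching cumulants in this lattice up to order $\ell$ gains a further factor of about $(\tau m)^{-\ell/2}$, and it imposes $\binom{d+\ell}{d}$ conditions. If $d+\ell=N$, all ranks together impose at most $2^N$ conditions, so we can afford $N$ close to $\log k$.

The next two lemmas find these lattices on the Fourier side. We write $|E|$ for the Lebesgue measure of $E\subset\IR$, and $E_T=E\cap[-T,T]$.

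\begin{lemma}\label{outliers}
Let $z_1,\dots,z_m:\IR\to[0,\infty)$ be continuous, even and subadditive. Let $K,r$ be positive integers, let $\eta>0$, and put
\[
E=\{t:\ z_i(t)>\eta\text{ for at most }2K\text{ indices }i\}.
\]
If $|E_T|>4(r+1)2^{-r}T$, then at most $6Kr^2$ indices satisfy $\sup_{E_T}z_i>(r+1)\eta$.
\end{lemma}

\begin{proof}
Let $D$ be the set of such indices and suppose that $|D|>6Kr^2$. For $i\in D$ choose $t_i\in E_T$ with $z_i(t_i)>(r+1)\eta$. Draw $i_1,\dots,i_r$ independently and uniformly from $D$, and put
\[
E'=\{t\in E_T:\ z_{i_j}(t)\le\eta\text{ for all }j\}.
\]
For each fixed $t\in E$ we have $\IP(z_{i_j}(t)>\eta)\le2K/|D|$. By Markov's inequality, $|E'|<|E_T|/2$ has probability at most $4Kr/|D|$. The event that $z_{i_j}(t_{i_l})>\eta$ for some $j\ne l$ has probability at most $2Kr^2/|D|$. We can therefore fix an outcome for which neither event occurs.

The $2^r$ sets $E'+\sum_{j\in S}t_{i_j}$, $S\subset\{1,\dots,r\}$, are disjoint. Indeed, a common point of two of them would give, for some $j$,
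\[
t_{i_j}=t'-t+\sum_{l\ne j}c_lt_{i_l},\qquad t,t'\in E',\quad c_l\in\{-1,0,1\},
\]
and hence $z_{i_j}(t_{i_j})\le(r+1)\eta$. All these sets lie in $[-(r+1)T,(r+1)T]$. Thus $2^{r-1}|E_T|\le2(r+1)T$, contrary to the assumption.
\end{proof}

A compact set that spans a finite-dimensional space contains a basis of maximal absolute determinant. By Cramer's rule, every element of the set has coordinates in $[-1,1]$ in this basis. We call such a basis \emph{maximal}.

\begin{lemma}\label{volume}
Let $x_1,\dots,x_d\in\IR$, and let $y(t)\in(-\pi,\pi]^d$ be congruent to $(tx_1,\dots,tx_d)$ modulo $2\pi$. Let $G\subset[-T,T]$ be compact. Suppose that $y(G)$ spans $\IR^d$ and that $\|y(t)\|_\infty\le\beta$ on $G$. Then $|G|\le6dJ^{1-d}T$ for every positive integer $J\le1/(d\beta)$.
\end{lemma}

\begin{proof}
Since $\beta\le1$, $y$ is continuous on $G$. Let $y(t_1),\dots,y(t_d)$ be a maximal basis of $y(G)$, with $t_j\in G$. Consider the sets $G+3\sum_jc_jt_j$ for $c\in\{0,\dots,J-1\}^d$. If $t-t'=3\sum_j(c_j'-c_j)t_j$ with $t,t'\in G$, then
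\[
y(t)-y(t')-3\sum_j(c'_j-c_j)y(t_j)
\]
belongs to $2\pi\IZ^d$ and has supremum norm at most $3dJ\beta\le3$. It is therefore zero. Comparing coordinates in the basis gives $3|c_j'-c_j|\le2$, so $c=c'$. The $J^d$ sets are thus disjoint, and they lie in $[-3dJT,3dJT]$.
\end{proof}

We can now carry out one exchange. Put
\[
N=\lfloor L-11\log L\rfloor,\qquad \eps_1=2^{-L^3}.
\]

\begin{lemma}\label{key}
Let $k$ be sufficiently large, $\tau k\ge L^{24}$ and $m\ge k$. Let $F_1,\dots,F_m$ be nondegenerate discrete laws whose atoms have mass at least $\tau$ and include $0$. Let $Z_i\sim F_i^{*n_i}$ be independent, where $n_i\ge1$ and $n:=\sum_in_i\le2^{7L^2}$. Then there are a set $I$ and distinct $U,U'\subset I$ with
\[
\dk(R+Z_U,R+Z_{U'})\le Cm^4\Bigl\{\Bigl(\frac{4L^{10}}{\sqrt{\tau m}}\Bigr)^N+\eps_1\Bigr\}.
\]
\end{lemma}

\begin{proof}
\emph{Reduction to integers.} We use the argument of \citet{MTT}. List the nonzero atoms of all the $F_i$ in a vector $a\in\IR^h$, where $h\le m/\tau\le m^2$. Consider the set of $a'\in\IR^h$ such that, for all $c\in\IZ^h$ with $\|c\|_1\le2n$,
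\[
\langle c,a'\rangle\ge1\ \text{ if }\langle c,a\rangle>0,\qquad
\langle c,a'\rangle=0\ \text{ if }\langle c,a\rangle=0.
\]
This polyhedron contains a multiple of $a$ and contains no line, so it has a vertex. By Cramer's rule and Hadamard's inequality, a positive multiple of the vertex is an integer vector with entries at most $(2n+1)^h$ in modulus. Replacing $a$ by this vector preserves all equalities and inequalities between possible values of the variables $R+Z_U$. It therefore preserves the Kolmogorov distances between them. So we may assume that the atoms are integers and that $|R+Z_U|\le n(2n+1)^h$.

\emph{Choice of $I$.} For an atom $x$ of $F_i$, let $y_{i,x}(t)\in(-\pi,\pi]$ be congruent to $xt$ modulo $2\pi$. Put $z_i(t)=\sqrt{n_i}\max_x|y_{i,x}(t)|$. This function is continuous, even and subadditive. Let $f$ be the characteristic function of $F_i$ at $t$. For a nonzero atom $x$,
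\[
1-|f|^2=\int|e^{\ii tu}-f|^2F_i(du)\ge\tau\bigl(|1-f|^2+|e^{\ii tx}-f|^2\bigr)
\ge\frac\tau2|1-e^{\ii tx}|^2\ge\frac{2\tau}{\pi^2}y_{i,x}(t)^2.
\]
Writing a hat for characteristic functions, we get
\begin{equation}\label{decay}
|\hat Z_i(t)|\le\exp\{-\tau z_i(t)^2/\pi^2\}.
\end{equation}
Set
\[
K=\Bigl\lfloor\frac m{L^7}\Bigr\rfloor,\quad
\eta^2=\frac{10L^3}{\tau K},\quad
r=\lceil2L^3\rceil,\quad
\beta=\frac{L^9}{\sqrt{\tau m}},\quad
J=\Bigl\lfloor\frac1{N\beta}\Bigr\rfloor.
\]
For large $k$ we have
\[
(r+1)\eta\le\beta\le L^{-3},\qquad J\ge4,\qquad
\frac2J\le\frac{4L^{10}}{\sqrt{\tau m}},\qquad NJ\le m,\qquad NK\le m.
\]

Let $E$ be as in Lemma \ref{outliers}. It is closed and contains a neighbourhood of $0$. Below, $T$ ranges over the numbers $\pi2^{-j}$, $j\ge0$. Let $T^*$ be the largest of them with $|E_T|\ge\eps_1T$. We have $\eps_1>4(r+1)2^{-r}$ and $6Kr^2\le m-K$. Lemma \ref{outliers} therefore provides a set $I$ of $K$ indices with
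\begin{equation}\label{small}
|y_{i,x}(t)|\le\beta/\sqrt{n_i}\qquad\text{for }i\in I,\ t\in E_{T^*}\text{ and all atoms }x\text{ of }F_i.
\end{equation}
If $t\notin E$, at least $K$ indices outside $I$ have $z_i(t)>\eta$. By \eqref{decay},
\begin{equation}\label{offE}
|\hat R(t)|\le\eps_1\qquad(t\notin E).
\end{equation}

\emph{Choice of $U$ and $U'$.} Let $y(t)$ be the vector of all $y_{i,x}(t)$ with $i\in I$. For $T\le T^*$, let $d(T)\ge1$ be the dimension of the span of $y(E_T)$. If $d=\min(d(T),N)$, some $d$ coordinates map this span onto $\IR^d$. Hence Lemma \ref{volume} gives
\begin{equation}\label{measure}
|E_T|\le6NJ^{1-d}T,\qquad d=\min(d(T),N).
\end{equation}

Fix a value $d<N$ taken by $d(T)$, and let $T_d$ be the largest $T\le T^*$ with $d(T)=d$. Let $y(t_1),\dots,y(t_d)$ be a maximal basis of $y(E_{T_d})$. For $i\in I$ put $v_{i,x}=(y_{i,x}(t_j))_{j\le d}$ and
\[
g_{i,d}(\theta)=n_i\ln\sum_xF_i\{x\}\,e^{\ii\langle\theta,v_{i,x}\rangle},\qquad\theta\in\mathbb C^d,
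\]
using the principal logarithm. For each $t\in E_{T_d}$ there is $\theta\in[-1,1]^d$ with $y(t)=\sum_j\theta_jy(t_j)$. For this $\theta$ we have $\hat Z_i(t)=\exp g_{i,d}(\theta)$ for all $i\in I$.

If $\|\theta\|_\infty\le J\sqrt{n_i}/2$, then \eqref{small} gives $|\langle\theta,v_{i,x}\rangle|\le1/2$. The sum under the logarithm is then within $e^{1/2}-1$ of $1$. So $g_{i,d}$ is analytic on this polydisc and bounded there by $2n_i$. By Cauchy's estimates, its Taylor coefficients have modulus at most $2n_i$. Moreover, on the unit polydisc its homogeneous part of degree $j\ge2$ is bounded by
\[
2n_i(J\sqrt{n_i}/2)^{-j}\le2(2/J)^j.
\]
The Taylor polynomial of degree $N-d\ge1$ therefore approximates $g_{i,d}$ on the unit polydisc within $4(2/J)^{N-d+1}$.

For $U\subset I$, let $\Phi(U)$ list the Taylor coefficients of $\sum_{i\in U}g_{i,d}$ of degree at most $N-d$, for all the values $d<N$ that occur. There are at most $\sum_d\binom Nd\le2^N$ entries, each of modulus at most $2n$. Divide the range of each real and imaginary part into at most $2^{2L^3}$ intervals of length $\eps_1/2$. Since
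\[
4L^32^N\le4k/L^8<K,
\]
this gives fewer than $2^K$ boxes. Hence there are distinct $U,U'\subset I$ with $\|\Phi(U)-\Phi(U')\|_\infty\le\eps_1$. Now $|e^u-e^{u'}|\le|u-u'|$ when $u$ and $u'$ have nonpositive real parts. It follows that, if $T\le T^*$ and $d(T)=d<N$,
\begin{equation}\label{match}
|\hat Z_U(t)-\hat Z_{U'}(t)|\le2^N\eps_1+4K(2/J)^{N-d+1}\qquad(t\in E_T).
\end{equation}

\emph{Inversion.} Put $\Delta=\hat R\,(\hat Z_U-\hat Z_{U'})$. We claim that, for every $T$,
\begin{equation}\label{scale}
\frac1T\int_{-T}^T|\Delta(t)|\,dt\le Cm\{(2/J)^N+\eps_1\}.
\end{equation}
By \eqref{offE}, the complement of $E$ contributes at most $4\eps_1$ to the left-hand side. For $E_T$ there are three cases.
\begin{itemize}
\item If $T>T^*$, it contributes at most $2\eps_1$.
\item If $T\le T^*$ and $d(T)\ge N$, it contributes at most $12NJ^{1-N}$, by \eqref{measure}.
\item Otherwise it contributes at most $2^{N+1}\eps_1+24NK(2/J)^N$, by \eqref{measure} and \eqref{match}.
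\end{itemize}
This proves \eqref{scale}.

The difference of the two distribution functions on $\IZ$ has Fourier series $\Delta(t)/(1-e^{\ii t})$. This gives Tsaregradskii's inequality
\[
\dk(R+Z_U,R+Z_{U'})\le\frac14\int_{-\pi}^{\pi}\frac{|\Delta(t)|}{|t|}\,dt.
\]
Since $|\Delta(t)|\le2n(2n+1)^h|t|$ and $h\le m^2$, the range $|t|\le\pi2^{-m^3}$ contributes at most $\eps_1$ for large $k$. The remaining range consists of $m^3$ sets $\{T/2<|t|\le T\}$, and \eqref{scale} applies to each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
We may assume that $k$ is large and $\tau k\ge L^{24}$, since otherwise \eqref{upper} exceeds $1$ for a suitable $C$. After shifting and discarding constants, we may assume that each $X_i$ is nondegenerate and has an atom at $0$. Put $\eps_0=k^{-L}$ and $m_0=\lceil\eps_0^{-6}\rceil\le2^{7L^2}$.

If $m>m_0$, we first remove the small summands, in the manner of \citet{Ser}. Order the $X_i$ by decreasing diameter of their supports, and let $h$ be the diameter for $X_{m_0+1}$. Write $W=H+V$, where $H$ is the sum of the first $m_0$ terms, and put $\sigma^2=\Var V$.

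Suppose that $\sigma\ge h/\eps_0$. Replace $V$ by a shifted sum of copies of $X_{m_0+1}$ that has the same mean and has variance in $[\sigma^2,\sigma^2+h^2]$. By the Berry--Esseen theorem, both variables are within $C\eps_0$ of the same normal law.

Suppose instead that $\sigma<h/\eps_0$, and put $\lambda=h\eps_0^{-3/2}$. Then $\IP(|V-\IE V|>\lambda)\le\eps_0$. The Kolmogorov--Rogozin inequality \citep[Chapter 2]{Petrov} states that, for $0<\lambda'\le\lambda$,
\[
Q(H,\lambda)\le C\frac{\lambda}{\lambda'}\Bigl(\sum_{i\le m_0}\bigl(1-Q(X_i,\lambda')\bigr)\Bigr)^{-1/2}.
\]
For $\lambda'=h/2$, each term of the sum is at least $\tau\ge\eps_0$, so $Q(H,\lambda)\le C\eps_0$. Replacing $V$ by its mean thus costs at most $C\eps_0$. In both cases we have used at most one block, which we leave unchanged from now on.

It remains to reduce at most $m_0$ summands to at most $k-1$ blocks. While at least $k$ blocks remain, apply Lemma \ref{key} and \eqref{exchange} with $s=0$. Label the two sets so that
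\[
\sum_{i\in U\setminus U'}n_i\ge\sum_{i\in U'\setminus U}n_i.
\]
Then $U\setminus U'$ is nonempty. So the number of blocks decreases and the total multiplicity does not increase. Summing over the possible numbers $j$ of blocks, and using $N\ge12$, we bound the total error by
\[
C\eps_0+C\sum_{j=k}^{m_0}j^4\Bigl\{\Bigl(\frac{16L^{20}}{\tau j}\Bigr)^{N/2}+\eps_1\Bigr\}
\le C\eps_0+Ck^5\Bigl(\frac{16L^{20}}{\tau k}\Bigr)^{N/2}.
\]
Finally, $k^5=32^L$, $(\tau k)^{(L-N)/2}\le k^{6\log L}=L^{6L}$ and $\eps_0\le(\tau k)^{-L/2}$. This gives \eqref{upper}. If $m\le k^L$, the removal of small summands is not needed, which proves the last assertion.
\end{proof}

\section{Lower bounds}

The first lower bound needs only rare events and generic weights.

\begin{proof}[Proof of Theorem \ref{lower}(i)]
Take $m=k+1$, $p_i=p=1/(k+1)$, and weights $a_i$ that are linearly independent over the rationals. Each of $0,a_1,\dots,a_{k+1}$ is an atom of $W$ of mass at least $p(1-p)^k\ge p/e$. If $\dk(W,Y)<p/(2e)$, these points are also atoms of $Y$. For $Y$ as in \eqref{Bk}, all differences of atoms lie in the rational span of $b_1,\dots,b_k$. This span cannot contain $a_1,\dots,a_{k+1}$.
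\end{proof}

For the second bound we construct more well-separated sums than $\mathcal B_k$ can imitate. The following lemma deals with the unbounded parameters in \eqref{Bk}.

\begin{lemma}\label{net}
Let $\Omega$ be a set of $M$ consecutive integers and let $0<\gamma<1$. There are at most $(2M/\gamma)^{Ck}$ laws such that every $Y$ of the form \eqref{Bk} with $\IP(Y\notin\Omega)\le\gamma$ is within total variation distance $Ck\gamma$ of one of them.
\end{lemma}

\begin{proof}
We may assume that $k\gamma\le1/10$ and, after reflection, that all $r_j\le1/2$. Fix $j$ with $b_j\ne0$. Conditioning on the other terms gives an $x$ such that $A=\{y\in\IZ:x+b_jy\in\Omega\}$ satisfies $\IP(Y_j\in A)\ge1-\gamma$.

If $A$ contains no two consecutive integers, then $\IP(Y_j+1\in A)\le\gamma$, so $\dtv(Y_j,Y_j+1)\ge1-2\gamma$. By unimodality this distance equals the largest atom of $Y_j$. We then replace $Y_j$ by its mode, at cost $2\gamma$.

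Otherwise $b_j$ is an integer, $|b_j|<M$ and $|A|\le M$. Then $Y_j$ has an atom of mass at least $1/(2M)$, which forces $n_jr_j\le CM^2$.

After the replacements, $Y$ becomes $s'+\sum b_jY_j$, the sum being over terms of the second kind. This variable lies in $\Omega$ with probability at least $0.7$. By Markov's inequality, $s'$ is an integer within $CkM^3$ of $\Omega$. If $r_j\le\gamma/M^2$, replace $Y_j$ by a Poisson variable whose mean is $n_jr_j$ rounded to a multiple of $\gamma$. If not, then $n_j\le CM^4/\gamma$, and we round $r_j$ down to a multiple of $\gamma/n_j$. Each change costs at most $C\gamma$ and leaves at most $(2M/\gamma)^C$ choices for the term $b_jY_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(ii)]
Let $\ell$ be the least even integer for which
\[
\mathcal V=\{v\in\IZ_{\ge0}^\ell:\ v_1+\dots+v_\ell=\ell\}
\]
has $m=\binom{2\ell-1}{\ell}\ge kL^4$ elements. For large $k$,
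\[
m\le16kL^4,\qquad k\le4^\ell,\qquad \ell\le L/2+C\log L\le L.
\]

Let $\kappa(p)$ be the $\ell$th cumulant of $\Be(p)$. We choose $p\in[\tau,\min(2\tau,1/2)]$ with
\begin{equation}\label{cum}
|\kappa(p)|\ge6^{-\ell}p.
\end{equation}
If $\tau\le1/4$, note that $\kappa(p)/p$ is a polynomial of degree $\ell-1$ that equals $1$ at $0$. By the extremal property of Chebyshev polynomials, its maximum modulus on $[\tau,2\tau]$ is at least $(3+2\sqrt2)^{1-\ell}$. If $\tau>1/4$, take $p=1/2$. Then $|\kappa(p)|=(2^\ell-1)|B_\ell|/\ell\ge1/42$, where $B_\ell$ is the Bernoulli number.

Let $\xi_v\sim\Be(p)$, $v\in\mathcal V$, be independent, and put $S_U=\sum_{v\in U}\xi_vv$ for $U\subset\mathcal V$. There is a family $\mathcal U$ of at least $2^m(m\ell+1)^{-\ell}\ge2^{m/2}$ sets $U$ for which $S_U$ has the same mean. Let $\mu$ be the coordinatewise integer part of this mean. Put
\[
b=\lceil L^5\sqrt{mp}\,\rceil\le k,\qquad \Xi=\{x\in\IZ^\ell:\|x-\mu\|_\infty\le b\}.
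\]
Each coordinate of $S_U$ has summands bounded by $\ell$ and variance at most $mp\ell^2$, and $mp\ge1$. Bernstein's inequality gives $\IP(S_U\notin\Xi)\le\eps_1=2^{-L^3}$ for $U\in\mathcal U$. The linear map $\iota(x)=\sum_j(2b+1)^{j-1}x_j$ takes $\Xi$ bijectively onto a set $\Omega$ of $M=(2b+1)^\ell\le2^{2L^2}$ consecutive integers. Our weighted Bernoulli sums are
\[
W_U=\iota(S_U)=\sum_{v\in U}\iota(v)\xi_v,\qquad U\in\mathcal U.
\]

We first show that they are well separated. The forms $\theta\mapsto\langle\theta,v\rangle^\ell$, $v\in\mathcal V$, are linearly independent. Indeed, if $\sum_vc_v\langle\theta,v\rangle^\ell$ vanishes identically, then $\sum_vc_vP(v)=0$ for every homogeneous polynomial $P$ of degree $\ell$. For $u\in\mathcal V$, the polynomial
\[
P(v)=\prod_{j=1}^\ell\prod_{a=0}^{u_j-1}\bigl(\ell v_j-a(v_1+\dots+v_\ell)\bigr)
\]
vanishes at every point of $\mathcal V$ except $u$. Hence $c_u=0$.

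For distinct $U,U'\in\mathcal U$, the polynomial
\[
h(\theta)=\sum_{v\in U}\langle\theta,v\rangle^\ell-\sum_{v\in U'}\langle\theta,v\rangle^\ell
\]
is therefore nonzero. It has degree $\ell$ and integer coefficients, so $|h(w)|\ge1$ for some $w\in\{0,\dots,\ell\}^\ell$. Put $\zeta_U=\langle w,S_U-\mu\rangle/(\ell^2b)$, and define $\zeta_{U'}$ likewise. By \eqref{cum}, their $\ell$th cumulants differ by at least $p(6\ell^2b)^{-\ell}$.

We always have $|\zeta_U|\le m$. On the event $S_U\in\Xi$ we have $\zeta_U=\phi(W_U)$, where $|\phi|\le1$ and the same function $\phi$ serves for $U'$. The moments of $\zeta_U$ and $\zeta_{U'}$ of order at most $\ell$ are thus bounded by $2$ in modulus, and they differ by at most $2\dtv(W_U,W_{U'})+4m^\ell\eps_1$. Expressing the cumulant as a sum over set partitions gives
\[
p(6\ell^2b)^{-\ell}\le\ell^{4\ell}\bigl(2\dtv(W_U,W_{U'})+4m^\ell\eps_1\bigr).
\]
Since $p\ge4^{-\ell}$ and $m^\ell\le2^{2L^2}$, we obtain, for large $k$,
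\begin{equation}\label{sep}
\dtv(W_U,W_{U'})\ge(L^Cb)^{-\ell}\ge2^{-2L^2}.
\end{equation}

Now suppose that each $W_U$ is within Kolmogorov distance $\eps$ of some $Y_U$ of the form \eqref{Bk}. Their masses at any point differ by at most $2\eps$. Hence $\dtv(W_U,Y_U)\le2M\eps+\eps_1$ and
\[
\IP(Y_U\notin\Omega)\le\gamma:=2M\eps+2\eps_1.
\]
If $\gamma<1$, Lemma \ref{net} gives at most $2^{CkL^3}<|\mathcal U|$ laws. So two distinct sets in $\mathcal U$ satisfy $\dtv(W_U,W_{U'})\le Ck\gamma$. This is trivially true if $\gamma\ge1$. Comparing with \eqref{sep}, and using $k\le4^\ell$ and $M\le(3b)^\ell$, we get
\[
\eps\ge(L^Cb)^{-2\ell}\ge(L^C\tau k)^{-\ell},
\]
because $b^2\le L^{15}\tau k$. Finally, $\ell\le L/2+C\log L$ and $k^{\log L}=L^L$. This gives \eqref{low}.
\end{proof}

\section{Application to weighted counts}

In the application of \citet{PRCS}, a hospital summarizes the distribution of its number of adverse events without transmitting the risks of all its patients. Suppose that the quantity of interest is the total cost of these events. Then $X_i$ is zero if patient $i$ has no event, and otherwise it follows a cost distribution that may depend on the patient and may have heavy tails.

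Theorem \ref{general} shows that $O(\eps^{-1}\log^3(1/\eps))$ representative patients, with integer multiplicities and one shift, reproduce every tail probability of the total within $\eps$. This number does not depend on the size of the hospital. If each event has a fixed cost and the risks lie in $[\tau,1-\tau]$ for a fixed $\tau$, Theorem \ref{discrete} reduces the number to $\eps^{-o(1)}$.

A short summary also makes the distribution easier to estimate. For integer weights the conclusion holds in total variation.

\begin{corollary}
Fix $\tau\in(0,1/2]$, and let $M\ge2$ and $0<\eps<1/2$. Let $W$ be a weighted Bernoulli sum of at most $M$ terms, with unknown weights in $\{1,\dots,M\}$ and unknown $p_i\in[\tau,1-\tau]$. Then its law can be estimated with expected total variation error at most $\eps$ from
\[
\eps^{-2}\,2^{C_\tau\sqrt{\log(M/\eps)}}
\]
independent observations of $W$.
\end{corollary}

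\begin{proof}
Choose $k\le2^{C_\tau\sqrt{\log(M/\eps)}}$ so that $k^L\ge M$ and the bound \eqref{upper} is at most $\eps/(40M^2)$. Since $W$ has at most $2M^2$ atoms, the version $Y$ of Theorem \ref{discrete} satisfies $\dtv(W,Y)\le\eps/10$. It has no shift and total multiplicity at most $M$. Rounding its success probabilities down to multiples of $\eps/(10M)$ costs at most another $\eps/10$. So $\law(W)$ is within $\eps/5$ of a known list of at most $(CM^3/\eps)^k$ laws.

From $n$ observations, the minimum distance estimator over a list of $A\ge2$ laws has expected error at most three times the distance to the list, plus $C\sqrt{n^{-1}\log A}$; see \citet[Chapters 6 and 7]{DL}. It is thus enough to take $n=C\eps^{-2}k\log(M/\eps)$.
\end{proof}

If the $p_i$ are unrestricted, order $M$ observations are necessary even for a small constant $\eps$ and known weights; see \citet[Theorem 3]{DDS}. Excluding rare events lowers this to $M^{o(1)}$.

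\begin{remark}
The proofs establish existence and do not give a fast way to select the blocks. In a parametric model the blocks may depend on the parameter. We also do not know whether the factor $L^3$ in Theorem \ref{general} can be removed.
\end{remark}

\end{document}
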